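\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eb}{\varepsilon}
\newcommand{\Cal}{\mathcal}
\newcommand{\Dt}{\partial_t}
\newcommand{\en}{\mathfrak e}
\newcommand{\nn}{\mathbf n}
\newcommand{\va}{\mathbf a}
\newcommand{\divv}{\operatorname{div}}

\begin{document}

\title[Criteria for strong uniform attractors]{Necessary and sufficient conditions for strong uniform attractors and the quintic wave equation in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which translation bounded external forces give a strong uniform attractor for the damped wave equation in a smooth bounded domain of $\R^3$ with Dirichlet boundary conditions. The answer is an explicit non-resonance condition, and it holds up to and including the critical quintic growth rate. To reach this rate, we prove the energy-to-Strichartz estimate for the Dirichlet problem, which has been an open question. At quintic growth we assume an asymptotic form of the Morawetz condition $uf(u)\ge2F(u)$. Necessary and sufficient conditions are also found for the 2D Navier--Stokes equations and for reaction-diffusion systems in the whole space.
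\end{abstract}

\subjclass[2020]{35B40, 35B41, 35B45, 35L71}
\keywords{uniform attractors, asymptotic compactness, quintic wave equation, Strichartz estimates}
\maketitle
\tableofcontents

\section{Introduction}

A dissipative PDE driven by a translation bounded force $g(t)$ usually has a uniform attractor in the \emph{weak} topology of the phase space, see \cite{CV}. Whether this set is compact and attracting in the \emph{strong} topology depends on finer properties of $g$. The classical sufficient condition is translation compactness. For parabolic problems it was relaxed to normality and weak normality in \cite{LWZ,MZS,Z}. Zelik \cite{Z} introduced \emph{space regular} and \emph{time regular} forces (see also \cite{MCL}) and proved that either property suffices for the damped wave equation
\begin{equation}\label{wave}
\Dt^2u+\gamma\Dt u-\Delta u+f(u)=g(t),\qquad u\big|_{\partial\Omega}=0,
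\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$, with $f$ of cubic growth. The largest class known to us for \eqref{wave} consists of the \emph{weakly regular} forces of \cite{XKSZ}, that is, the closure of the sum of these two classes. As we will see, none of these conditions is necessary.

The second limitation of the existing theory is the growth of $f$. Thanks to the Strichartz estimates of \cite{BLP,BSS}, the critical rate in a bounded domain is quintic, and the quintic equation is globally well-posed \cite{BLP}. The non-autonomous attractor theory, however, needs the \emph{energy-to-Strichartz estimate}
\begin{equation}\label{ES}
\|u\|_{L^4(\tau,\tau+1;L^{12})}\le Q\big(\|(u(\tau),\Dt u(\tau))\|_{H^1_0\times L^2}+\|g\|_{L^1(\tau,\tau+1;L^2)}\big)
\end{equation}
with a monotone function $Q$. For the model equation in $\R^3$ such a bound is due to Bahouri and G\'erard \cite{BG}, see also Tao \cite{T}. Savostianov and Zelik \cite{SZ} proved \eqref{ES} on the torus. For Dirichlet boundary conditions it is stated as open in \cite{SZ,XKSZ}, and the quintic attractor has been constructed only in the autonomous case \cite{KSZ}, by means of a Lyapunov function. Outside obstacles there are the profile decomposition of \cite{GG} and the recent uniform bounds of Lafontaine and Laurent \cite{LL}. Both require geometric assumptions which prevent waves from refocusing.

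The aim of this paper is to remove both limitations. We set $F(u):=\int_0^uf(s)\,ds$ and assume that $f\in C^1(\R)$ and
\begin{equation}\label{f}
|f'(u)|\le C(1+u^4),\qquad f(u)u\ge-C,\qquad \liminf_{|u|\to\infty}\frac{f(u)u-2F(u)}{u^6}\ge0.
\end{equation}
The last condition holds automatically if $f(u)=o(|u|^5)$. It also holds for sub-quintic perturbations of $u^5$ and under the assumptions $F(u)\ge\kappa u^6-C$, $f(u)u-4F(u)\ge-C$ of \cite{KSZ}. We prove that, under \eqref{f}, \emph{estimate \eqref{ES} holds in every smooth bounded domain} (Theorem \ref{ThES}). We then show (Theorem \ref{ThW}) that, for $\gamma>0$ and $g\in L^2_b(\R,L^2(\Omega))$, \emph{equation \eqref{wave} has a strong uniform attractor in the energy space if and only if}
\begin{equation}\label{NR}
\lim_{N\to\infty}\ \sup_{|J|\le1}\ \sum_{k>N}\Big|\int_Je^{i\omega_ks}(g(s),e_k)\,ds\Big|^2=0.
\end{equation}
Here $J$ runs over time intervals, and $\omega_k^2$, $e_k$ are the Dirichlet eigenvalues and orthonormal eigenfunctions of $-\Delta$. This condition depends neither on $f$ nor on $\gamma$. It says that the bounded solution of the \emph{linear} equation has a precompact range. In this form the criterion extends to the two other examples of \cite{Z}: the 2D Navier--Stokes equations, and reaction-diffusion systems in $\R^d$ with growth exponent $p\le2+4/d$, a restriction which is sharp (Theorem \ref{ThP} and Example \ref{ExRD}). A criterion of the same type was recently obtained by Feng \cite[Theorem 1.3(iii)]{Fe} for the damped Navier--Stokes equations in $H^1(\R^2)$ with forces in $L^1_b(\R,H^1)$.

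Our proof of \eqref{ES} follows Bourgain's induction on energy \cite{Bo}, in a form close to that of Tao \cite{T}. We use the multiplier of Morawetz \cite{Mo} and control boundary terms by the normal derivative, as in \cite{BLP}. There are two new ingredients. The first is an elementary proof that, in any smooth domain, a concentrated linear wave cannot refocus in a short time. The second is the decay of the potential energy under the sole condition $uf\ge2F$. Asymptotic compactness is verified by the energy method \cite{Ba,MRW,Z}, applied after the linear solution has been subtracted. We do not know whether the last condition of \eqref{f} can be dropped at quintic growth, and we do not treat the measure-valued forces of \cite{SZ,XKSZ}.

The paper is organized as follows. Section \ref{s2} studies condition \eqref{NR}, and Section \ref{s3} collects known facts. Estimate \eqref{ES} is proved in Section \ref{s4} and the criteria in Section \ref{s5}. Section \ref{s6} contains counterexamples.

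\section{Non-resonant external forces}\label{s2}

We write $\Box:=\Dt^2-\Delta$, $\xi_u:=(u,\Dt u)$ and $E:=H^1_0(\Omega)\times L^2(\Omega)$, with $\|\xi_u\|_E^2=\|\nabla u\|_2^2+\|\Dt u\|_2^2$. Here $\|\cdot\|_p$ is the $L^p$-norm in space. All wave equations carry Dirichlet conditions, and functions are extended by zero outside $\Omega$. As usual, $\|g\|_{L^p_b}:=\sup_t\|g\|_{L^p(t,t+1;L^2)}$. Let $P_N$ be the orthoprojector onto the span of $e_1,\dots,e_N$ and let $Q_N:=1-P_N$.

\begin{definition}
For $g\in L^1_b(\R,L^2)$, let $r_N(g)$ be the square root of the supremum in \eqref{NR}. The force $g$ is \emph{non-resonant} if $r_N(g)\to0$.
\end{definition}

Let $y_\tau$ solve $\Box y_\tau=g$, $\xi_{y_\tau}(\tau)=0$. Expanding in eigenfunctions, we find
\begin{equation}\label{rN}
r_N(g)=\sup_{\tau\in\R}\ \sup_{\tau\le t\le\tau+1}\|Q_N\xi_{y_\tau}(t)\|_E\le\|Q_Ng\|_{L^1_b}.
\end{equation}
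In particular, $r_N$ is a seminorm, and non-resonant forces form a closed subspace of $L^2_b(\R,L^2)$. It contains all forces with finite-dimensional range, by \eqref{rN}. It also contains $H^1_b(\R,L^2)$, since integration by parts gives $r_N(g)\le C\omega_{N+1}^{-1}\|g\|_{H^1_b}$. The closures of these two sets are, by definition, the space regular and the time regular forces. Hence every weakly regular force in $L^2_b(\R,L^2)$ is non-resonant.

\begin{proposition}\label{PrLin}
Let $\gamma>0$, $g\in L^2_b(\R,L^2)$, and let $v_g$ be the unique solution of $\Box v+\gamma\Dt v=g$ which is bounded in $E$ on $\R$. Then $g$ is non-resonant if and only if $\xi_{v_g}(\R)$ is precompact in $E$.
\end{proposition}

\begin{proof}
Precompactness means that $s_N:=\sup_t\|Q_N\xi_{v_g}(t)\|_E\to0$. The difference $y_\tau-v_g$ solves the undamped equation with right-hand side $\gamma\Dt v_g$, so $r_N(g)\le(2+\gamma)s_N$. Conversely, let $v^\tau$ solve the damped equation with force $g$ and zero data at time $\tau$. Then $v^\tau-y_\tau$ solves the damped equation with force $-\gamma\Dt y_\tau$, so $\|Q_N\xi_{v^\tau}(\tau+1)\|_E\le(1+\gamma)r_N(g)$. The damped semigroup $\Sigma(t)$ decays exponentially and commutes with $Q_N$, and
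$\xi_{v_g}(t)=\sum_{j\ge0}\Sigma(j)\xi_{v^{t-j-1}}(t-j)$. Therefore $s_N\le Cr_N(g)$.
\end{proof}

\section{Uniform attractors and Shatah--Struwe solutions: known facts}\label{s3}

\subsection{Uniform attractors}\label{ssA}
The hull $\Cal H(g)$ is the closure of the time shifts of $g$ in the weak topology of $L^2_{loc}$. Let $U_h(t,\tau)$, $h\in\Cal H(g)$, be the solution operators in a Hilbert phase space. Assume that they are \emph{uniformly dissipative}: the orbits of a bounded set are bounded and enter a fixed ball for good, uniformly in $h$ and $\tau$. Assume also that they are \emph{weakly continuous} with respect to the initial data and $h$. Then (see \cite{CV} and \cite[Section 4]{Z}) the weak uniform attractor exists and is given by
\begin{equation}\label{rep}
\Cal A=\bigcup_{h\in\Cal H(g)}\Cal K_h\big|_{t=0},
\end{equation}
where $\Cal K_h\ne\emptyset$ is the set of bounded complete trajectories with force $h$. This attractor is \emph{strong}, i.e.\ compact and uniformly attracting in norm, if and only if $U_{h_n}(0,\tau_n)\xi_n$ is precompact for all $h_n\in\Cal H(g)$, $\tau_n\to-\infty$ and bounded $\xi_n$. By \eqref{rep}, every trajectory from $\Cal K_g$ lies in $\Cal A$.

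\subsection{Shatah--Struwe solutions}
Put $S(I):=L^5(I,L^{10}(\Omega))$. By \cite{BSS} (see also \cite[Section 2]{KSZ}), for $|I|\le1$ and $t_0\in I$,
\begin{equation}\label{Str}
\|\xi_u\|_{C(I,E)}+\|u\|_{L^4(I,L^{12})}+\|u\|_{S(I)}\le C\big(\|\xi_u(t_0)\|_E+\|\Box u\|_{L^1(I,L^2)}\big).
\end{equation}
H\"older's inequality gives
\begin{equation}\label{int}
\|u\|_{S(I)}\le\|u\|_{L^\infty(I,L^6)}^{1/5}\|u\|_{L^4(I,L^{12})}^{4/5}.
\end{equation}
By a \emph{solution} of \eqref{wave} on a compact interval $I$ we mean a Shatah--Struwe solution: $\xi_u\in C(I,E)$ and $u\in L^4(I,L^{12})$. If $|f'(u)|\le C(1+u^4)$ and $g\in L^1_{loc}(\R,L^2)$, the contraction principle in $S(I)$ gives a unique local solution. It satisfies the energy equality and can be continued as long as its $S$-norm stays finite, see \cite{BLP} and \cite[Section 3]{KSZ}. When $\gamma=0$, the difference of two solutions solves a linear wave equation with a potential in $L^1(I,L^3)$. Solving that equation by iteration, we see that the support of the difference spreads with speed at most one.

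We will first study the model equation
\begin{equation}\label{model}
\Box u+f(u)=0,\qquad f\in\Cal F_K,
\end{equation}
where $\Cal F_K$ is the set of $f\in C^1(\R)$ such that
\[
f(0)=0,\qquad|f'(u)|\le Ku^4,\qquad G(u):=uf(u)-2F(u)\ge0.
\]
The following perturbation lemma is standard.

\begin{lemma}\label{LemStab}
For all $K,M$ there is $\delta=\delta(K,M)>0$ with the following property. Let $|I|\le1$, let $w$ solve \eqref{model} with $\|w\|_{S(I)}\le M$, and let $u$ solve $\Box u+f(u)=h$ on $I$. Let $z$ solve $\Box z=0$ with $\xi_z=\xi_u-\xi_w$ at the left end of $I$. If $\|h\|_{L^1(I,L^2)}\le\delta$ and $\|z\|_{S(I)}\le\delta$, then $\|u\|_{S(I)}\le M+1$.
\end{lemma}

\begin{proof}
For a small $\theta=\theta(K)$, split $I$ into at most $C(K,M)$ consecutive intervals $I_j$ with $\|w\|_{S(I_j)}\le\theta$. Put $d_j:=\delta+\sum_{i<j}\|f(u)-f(w)\|_{L^1(I_i,L^2)}$. By \eqref{Str}, the $S$-norm $y$ of $u-w$ on any initial segment of $I_j$ satisfies $y\le Cd_j+C(\theta^4+y^4)y$. If $d_j$ is small, continuity gives $y\le2Cd_j$ and hence $d_{j+1}\le C'd_j$. It remains to take $\delta$ small.
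\end{proof}

\section{The energy-to-Strichartz estimate}\label{s4}

We fix a field $\nn\in C_0^\infty(\R^3,\R^3)$ which extends the outward unit normal of $\partial\Omega$. No constant below depends on the position of the origin.

\subsection{Linear waves do not refocus in a short time}
For $0<\rho\le\infty$, we measure concentration on scales up to $\rho$ by
\[
[\varphi]_\rho:=\sup_{y\in\R^3,\ 0<r\le\rho}r^{-1}\|\varphi\|_{L^2(B(y,r))}.
\]
The next lemma is a refined Sobolev inequality, proved by Hedberg's argument \cite{He}.

\begin{lemma}\label{LemSob}
Let $\varphi\in H^1(\R^3)$ and $[\varphi]_\rho\le\eta$. Then $|\varphi|\le\varphi_*+C\eta\rho^{-1/2}$, where $\|\varphi_*\|_6\le C\eta^{2/3}\|\nabla\varphi\|_2^{1/3}$.
\end{lemma}

\begin{proof}
Let $\Cal M$ be the maximal function of $|\nabla\varphi|$. Comparing $\varphi(x)$ with its mean over $B(x,r)$, we get $|\varphi(x)|\le Cr\Cal M(x)+C\eta r^{-1/2}$ for almost all $x$ and all $r\le\rho$. Take $r=\min\{\rho,(\eta/\Cal M(x))^{2/3}\}$ and $\varphi_*=C\eta^{2/3}\Cal M^{1/3}$, and use the maximal inequality in $L^2$.
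\end{proof}

\begin{proposition}\label{PrDisp}
Let $\Box z=0$, $\|\xi_z(0)\|_E\le1$, and let $\xi_z(0)$ vanish outside a ball $B(x_0,\rho)$. Then
\[
\|z(t)\|_6\le C\Big(\frac\rho t+t\Big)^{1/30},\qquad0<t\le1,
\]
where $C$ depends only on $\Omega$.
\end{proposition}

\begin{proof}
We may assume that $\sigma:=\rho/t+t<1$, so that $\rho<t$. After doubling $\rho$, we may by density also assume that the data belong to $C_0^\infty(\Omega)$. Then $z$ is smooth up to the boundary and $z(s)$ is supported in $|x-x_0|\le\rho+s$. We will use the energy estimate in $L^2\times H^{-1}$,
\begin{equation}\label{low}
\|\zeta(t)\|_2\le\|\zeta(0)\|_2+\|\partial_s\zeta(0)\|_{H^{-1}}+\int_0^t\|\Box\zeta(s)\|_{H^{-1}}\,ds,
\end{equation}
valid for smooth $\zeta$ vanishing on $\partial\Omega$. By the Sobolev and H\"older inequalities, $\|\phi\|_{H^{-1}}\le Cr\|\phi\|_2$ and $\|\phi\|_2\le Cr\|\nabla\phi\|_2$ for $\phi$ supported in a ball of radius $r$. So \eqref{low} applied to $z$ gives
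\begin{equation}\label{L2}
\|z(t)\|_2\le C\rho.
\end{equation}

Fix $y\in\R^3$, and choose a unit vector $\va$ orthogonal to both $y-x_0$ and $\nn(x_0)$. Put
\[
b(x):=\va-(\va\cdot\nn(x))\nn(x),\qquad\ell(x):=\va\cdot(x-x_0)=\va\cdot(x-y).
\]
The field $b$ is tangent to $\partial\Omega$, $\|b\|_{C^2}\le C$, and $|b(x)-\va|\le C|x-x_0|$. Consider the approximate Lorentz boost
\[
\zeta(s,x):=s\,b\cdot\nabla z+\ell\,\partial_sz.
\]
It vanishes on $\partial\Omega$, and a direct computation gives
\[
\Box\zeta=2\divv\big((b-\va)\partial_sz\big)-2(\divv b)\partial_sz-2s\sum_i\partial_i(\partial_ib\cdot\nabla z)+s\,\Delta b\cdot\nabla z.
\]
In view of the support of $z$, we get $\|\Box\zeta(s)\|_{H^{-1}}\le C(\rho+s)$. Moreover,
\[
\zeta(0)=\ell\,\partial_sz(0),\qquad\partial_s\zeta(0)=(b-\va)\cdot\nabla z(0)+\divv(\ell\nabla z(0)),
\]
and these are $O(\rho)$ in $L^2$ and $H^{-1}$ respectively. By \eqref{low}, $\|\zeta(t)\|_2\le C(\rho+t^2)$. Since $|b-\va|\le Ct$ on the support of $z(t)$, we conclude that
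\begin{equation}\label{boost}
\|t\,\va\cdot\nabla z(t)+\ell\,\Dt z(t)\|_2\le Ct\sigma.
\end{equation}

For $k\ge1$, let $Z$ be the cylinder centred at $y$ with axis parallel to $\va$, radius $r$ and half-length $kr$. On $Z$ we have $|\ell|\le kr$, so \eqref{boost} gives $\|\va\cdot\nabla z(t)\|_{L^2(Z)}\le C(\sigma+kr/t)$. Also $\|z(t)\|_{L^2(Z)}^2\le C|Z|^{2/3}\le Ck^{2/3}r^2$. On each segment of $Z$ parallel to $\va$ we use the inequality $\sup|\phi|^2\le Ckr\int|\phi'|^2+C(kr)^{-1}\int|\phi|^2$. Integrating over $B(y,r)\subset Z$, we obtain
\[
r^{-2}\|z(t)\|^2_{L^2(B(y,r))}\le Ck(\sigma+kr/t)^2+Ck^{-1/3}.
\]
If $r\le\sigma^{1/2}t$, the choice $k=\sigma^{-3/10}$ bounds the right-hand side by $C\sigma^{1/10}$. If $r\ge\sigma^{1/2}t$, the left-hand side is at most $C\sigma$ by \eqref{L2}. Since $y$ is arbitrary, $[z(t)]_\infty\le C\sigma^{1/20}$, and Lemma \ref{LemSob} finishes the proof.
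\end{proof}

\subsection{Decay of the potential energy in a cone}
Let $f\in\Cal F_K$. Since $(F/u^2)'=G/u^3$, the function $F$ is non-negative and non-decreasing in $|u|$. Since $\sqrt{G(s)}\le C|s|^3$, we also have
\begin{equation}\label{FH}
F(u)=u^2\int_0^u\frac{G(s)}{s^3}\,ds\le Cu^2|H(u)|,\qquad H(u):=\int_0^u\sqrt{G(s)}\,ds.
\end{equation}
Next, for $|s|\le|u|$, Taylor's formula gives $0\le F(u+s)\le F(u)+sf(u)+8Ku^4s^2$. The admissible choice $s=-f(u)/(16Ku^4)$ shows that $f^2\le32Ku^4F$. As $F\le Cu^6$, this implies
\begin{equation}\label{fF}
|f(u)|\le Cu^4F(u)^{1/6}.
\end{equation}

Equation \eqref{model} conserves the energy
\[
\Cal E(u):=\int\en\,dx,\qquad\en:=\tfrac12|\Dt u|^2+\tfrac12|\nabla u|^2+F(u).
\]
In this subsection and the next, constants may depend on $\Omega$, $K$ and a fixed upper bound $\Lambda$ for the energy. For Lipschitz functions $\varphi(t,x)$, $q(t,x)$ and a Lipschitz field $X(t,x)$, solutions of \eqref{model} satisfy
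\begin{equation}\label{I1}
\frac d{dt}\int\varphi\,\en=\int\big(\Dt\varphi\,\en-\Dt u\,\nabla\varphi\cdot\nabla u\big)
\end{equation}
and
\begin{multline}\label{I2}
\frac d{dt}\int\Dt u\,(X\cdot\nabla u+qu)=\int\Big(\Dt u\,(\Dt X\cdot\nabla u+u\Dt q)-\sum_{i,j}\partial_iX^j\partial_iu\,\partial_ju-u\nabla q\cdot\nabla u\\
+\big(q-\tfrac12\divv X\big)\big(|\Dt u|^2-|\nabla u|^2\big)+F(u)\divv X-quf(u)\Big)+\frac12\int_{\partial\Omega}X\cdot\nn\,|\partial_\nn u|^2.
\end{multline}
To justify these identities, regard $u$ as a solution of the linear equation with right-hand side $-f(u)\in L^1(I,L^2)$, and approximate the data and the right-hand side by test functions. The linear version of \eqref{I2} with $X=\nn$, $q=0$ shows that the normal derivatives converge in $L^2(I\times\partial\Omega)$. After passing to the limit, use $\nabla_{t,x}F(u)=f(u)\nabla_{t,x}u\in L^1(I\times\Omega)$.

\begin{proposition}\label{PrPot}
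For all $\eb>0$ and $A>1$ there is $L=L(\eb,A,\Omega,K,\Lambda)$ with the following property. Let $u$ solve \eqref{model} on $I=[t_1,Lt_1]$, where $t_1>0$, $|I|\le1$ and $\Cal E(u)\le\Lambda$. Then there is an interval $[T,AT]\subset I$ such that
\[
\int_{|x|\le t}F(u(t,x))\,dx\le\eb,\qquad t\in[T,AT].
\]
\end{proposition}

\begin{proof}
We write $r=|x|$. The constants in Steps 1--4 do not depend on $L$.

\emph{Step 1: the boundary term and the Morawetz estimate.} Put $\Theta(t):=\int_{\partial\Omega}|\partial_\nn u|^2$. Identity \eqref{I2} with $X=\nn$, $q=0$ gives $\int_I\Theta\,dt\le C$. Now take $X=\nabla a$ and $q=\frac12\Delta a$, where $a=(r^2+\kappa^2)^{1/2}$. Then $|X|\le1$, $D^2a\ge0$, $\Delta q\le0$ and $1/a\le q\le3/(2r)$. The terms containing $F$ and $f$ add up to $-qG(u)$, and $-\int u\nabla q\cdot\nabla u=\frac12\int u^2\Delta q\le0$. Using Hardy's inequality at the ends of $I$ and letting $\kappa\to0$, we get $\int_I\int G(u)r^{-1}\,dx\,dt\le C$. Thus
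\begin{equation}\label{Mor}
\int_I\Theta\,dt+\int_I\Gamma\,\frac{dt}t\le C,\qquad\Gamma(t):=\int_{r\le3t}G(u)\,dx.
\end{equation}

\emph{Step 2: the exterior of the cone.} Let $\psi(s):=\max\{0,\min\{s-1,8-2s\}\}$. This function is supported in $[1,4]$ and equals $s-1$ on $[1,3]$. Put
\[
\beta_1(t):=\int\psi(r/t)\,\en\,dx,\qquad\beta_2(t):=t^{-2}\int\psi(r/t)\,u^2\,dx,\qquad\beta:=\beta_1+\beta_2.
\]
By the energy bound and H\"older's inequality, $\beta\le C$. Take $\varphi=\Psi(r/t)$ in \eqref{I1}, where $\Psi(0)=0$ and $\Psi'$ is the indicator function of $[1,4]$. Since $|\Dt u\,\partial_ru|\le\en$,
\[
t\frac d{dt}\int\varphi\,\en=-\int_{t<r<4t}\Big(\frac rt\en+\Dt u\,\partial_ru\Big)\le-\beta_1.
\]
Hence $\int_I\beta_1\,dt/t\le C$. Further, the substitution $x=ty$ shows that
\[
t\beta_2'=\beta_2+2t^{-2}\int\psi(r/t)\,u\,(t\Dt u+x\cdot\nabla u)\ge\tfrac12\beta_2-C\beta_1.
\]
Integrating this inequality, and using \eqref{I1} once more to bound $\beta_1'$, we arrive at
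\begin{equation}\label{beta}
\int_I\beta\,\frac{dt}t\le C,\qquad\beta+|t\beta'|\le C.
\end{equation}

\emph{Step 3: decay on average.} Let $\chi=\chi_0(r/t)$, where $\chi_0$ is smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,2]$ and $\chi_0=0$ on $[3,\infty)$. Put $\Phi(t):=\int\chi F(u)$. By \eqref{FH} and the embedding $W^{1,1}(\R^3)\subset L^{3/2}(\R^3)$,
\begin{multline*}
\Phi\le C\|u\|_6^2\|\chi H(u)\|_{3/2}\le C\|\nabla(\chi H(u))\|_1\\
\le C\int\chi\sqrt{G(u)}\,|\nabla u|+\frac Ct\int_{2t<r<3t}u^4\le C\Gamma^{1/2}+C\beta_2^{1/2}\|u\|_6^3.
\end{multline*}
Together with \eqref{Mor} and \eqref{beta}, this gives
\begin{equation}\label{mass}
\int_I\Big(\frac{\Phi^2+\beta}t+\Theta\Big)\,dt\le C.
\end{equation}

\emph{Step 4: the dilation identity.} Put $D(t):=\int\chi\big(t\en+\Dt u\,(x\cdot\nabla u+u)\big)$, so that $|D|\le Ct$. Add \eqref{I1} with $\varphi=t\chi$ to \eqref{I2} with $X=\chi x$, $q=\chi$. The interior terms without derivatives of $\chi$ add up to $\int\chi(4F-uf)\le2\Phi$. The other interior terms are supported in $2t\le r\le3t$ and are bounded by $C\beta$. Therefore
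\[
D'\le2\Phi+C\beta+Ct\Theta.
\]
To bound $D$ from below, let $W:=\nabla u+xu/r^2$. Then $x\cdot W=x\cdot\nabla u+u$ and $|W|^2=|\nabla u|^2+\divv(xu^2/r^2)$, so $\int\chi|W|^2\le\int\chi|\nabla u|^2+C\beta$. Consequently,
\[
D\ge t\Phi+\frac12\int\chi\,(t-r)\big(|\Dt u|^2+|W|^2\big)-Ct\beta\ge t\Phi-Ct\beta,
\]
where we used that $r-t=t\psi(r/t)$ for $t\le r\le3t$. Thus, for $s\le t$ in $I$,
\begin{equation}\label{Phi}
\Phi(t)\le C\Big(\beta(t)+\frac st+\frac1t\int_s^t(\Phi+\beta)\,d\tau+\int_s^t\Theta\,d\tau\Big).
\end{equation}

\emph{Step 5: choice of the interval.} Let $0<\kappa<1/3$ and $L=(A/\kappa)^m$, where the integer $m$ is at least $C\kappa^{-2}$. Then $I$ contains an interval $[s,As/\kappa]$ over which the integral \eqref{mass} is at most $\kappa^2$. By \eqref{beta}, $\beta$ is bounded and Lipschitz as a function of $\log t$, so $\beta\le C\kappa$ on this interval. By the Cauchy--Schwarz inequality, $t^{-1}\int_s^t\Phi\,d\tau\le\kappa$ there. Put $T=s/\kappa$. Then \eqref{Phi} gives $\Phi\le C\kappa$ on $[T,AT]$, and it remains to take $\kappa$ small.
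\end{proof}

\subsection{Induction on energy}
Fix $K$. Let $M(\lambda)$ be the supremum of $\|u\|_{S(I)}$ over all $f\in\Cal F_K$, all compact intervals with $|I|\le1$, and all solutions of \eqref{model} on $I$ with $\Cal E(u)\le\lambda$. We set $M(\lambda)=0$ for $\lambda<0$. If $M(\lambda)<\infty$, then all solutions with energy at most $\lambda$ are global.

\begin{theorem}\label{ThM}
$M(\Lambda)<\infty$ for every $\Lambda>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: no concentration below a given scale.} There is $\eta=\eta(\Omega,K,\Lambda)\in(0,1)$ such that, for every solution with $\Cal E(u)\le\Lambda$ and every $\rho\le1$,
\begin{equation}\label{scale}
\sup_{t\in I}\,[u(t)]_\rho\le\eta\quad\Longrightarrow\quad\|u\|_{S(J)}^5\le C(1+|J|/\rho)\ \text{ for all intervals }J\subset I.
\end{equation}
Indeed, Lemma \ref{LemSob} and the inequality $\|u\|_8^4\le\|u\|_6^2\|u\|_{12}^2$ give
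\[
\|f(u)\|_2\le C\eta^{2/3}\|u\|_{12}^4+C\eta\rho^{-1/2}\|u\|_{12}^2\le C\eta^{2/3}\|u\|_{12}^4+C\rho^{-1}.
\]
So, for $|J|\le\rho$, the norm $y=\|u\|_{L^4(J,L^{12})}$ satisfies $y\le C+C\eta^{2/3}y^4$ by \eqref{Str}. If $\eta$ is small, continuity with respect to $J$ gives $y\le2C$. Now \eqref{scale} follows from \eqref{int} by subdivision.

It suffices to prove that, for $\lambda\le\Lambda$, finiteness of $M':=M(\lambda-\eta^2/16)$ implies finiteness of $M(\lambda)$. Let $\delta=\delta(K,M')$ be given by Lemma \ref{LemStab}, and let $\eb>0$ be a small number, depending only on $\delta,\Omega,K,\Lambda$, which is fixed in Step 4. By conservation of energy, it is enough to bound $\|u\|_{S(I)}$ for solutions with $\Cal E(u)\le\lambda$ on intervals of length $|I|\le\eb$.

\emph{Step 2: removing the smallest bubble.} If $\sup_I[u(t)]_1\le\eta$, we are done by \eqref{scale}. Otherwise, note that $\sup_I[u(t)]_\rho\to0$ as $\rho\to0$, because $u(I)$ is compact in $L^6$. Let $\rho=2^{-j}$ be the largest dyadic number with $\sup_I[u(t)]_\rho\le\eta$. Then there are $t_0\in I$, $x_0\in\R^3$ and $r\le2\rho$ such that
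\[
\|u(t_0)\|_{L^2(B(x_0,r))}>\eta r.
\]
Move the origin to $x_0$. For $R>1$, put $\alpha(x):=\frac\pi2\min\{1,\log_+(|x|/r)/\log R\}$, and let $w$ solve \eqref{model} with data
\[
\xi_w(t_0)=(u_0\sin\alpha,\Dt u(t_0)),\qquad u_0:=u(t_0).
\]
We have $F(u_0\sin\alpha)\le F(u_0)$ and
\[
\|\nabla(u_0\sin\alpha)\|_2^2=\|\nabla u_0\|_2^2-\|\nabla(u_0\cos\alpha)\|_2^2+\|u_0\nabla\alpha\|_2^2.
\]
Hardy's inequality gives $\|\nabla(u_0\cos\alpha)\|_2^2\ge\eta^2/4$ and $\|u_0\nabla\alpha\|_2^2\le C/\log^2R$. Hence, for a suitable $R=R(\eta,\Lambda)$, we have $\Cal E(w)\le\lambda-\eta^2/16$. Thus $w$ exists on $I$ and $\|w\|_{S(I)}\le M'$.

By time reversal, it is enough to bound $u$ on $[t_0,t_+]$, where $t_+=\max I$. Shift time so that $t_0=2R\rho$. By finite speed of propagation,
\begin{equation}\label{ext}
u(t,x)=w(t,x)\quad\text{for }|x|\ge t\ge t_0.
\end{equation}

\emph{Step 3: an interval of almost linear behaviour.} Put $A:=1+1/\eb$, take $L$ from Proposition \ref{PrPot}, and fix an integer $m>K(M')^5/\eb$. By \eqref{scale},
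\begin{equation}\label{near}
\|u\|^5_{S(I\cap[t_0,L^mt_0])}\le C(1+2RL^m).
\end{equation}
So we may assume that $t_+>L^mt_0$. Since $\|f(w)\|_{L^1(I,L^2)}\le K(M')^5$, this norm is at most $\eb$ on one of the intervals $[L^it_0,L^{i+1}t_0]$, $0\le i<m$. Inside that interval, Proposition \ref{PrPot} applied to $u$ provides an interval $[T,AT]$.

Let $Y(t):=\|f(u)\|_{L^1(T,t;L^2)}$ for $t\in[T,AT]$. We use \eqref{ext} outside the cone and \eqref{fF} inside it. With \eqref{Str}, this gives
\[
Y(t)\le\eb+C\eb^{1/6}\|u\|^4_{L^4(T,t;L^{12})}\le\eb+C\eb^{1/6}(1+Y(t))^4.
\]
Since $Y$ is continuous and $Y(T)=0$, we get $Y(AT)\le C\eb^{1/6}$ if $\eb$ is small.

\emph{Step 4: dispersion of the difference.} Let $\Box z=0$ and $\xi_z(T)=\xi_u(T)-\xi_w(T)$. By Step 3,
\begin{equation}\label{close}
\|\xi_u(AT)-\xi_w(AT)-\xi_z(AT)\|_E\le C\eb^{1/6}.
\end{equation}
We have $\|\xi_z(T)\|_E\le C$, and $\xi_z(T)$ vanishes outside $B(0,T)$ by \eqref{ext}. For $t\in[AT,t_+]$, both $T/(t-T)$ and $t-T$ are at most $\eb$. So Proposition \ref{PrDisp} gives $\|z(t)\|_6\le C\eb^{1/30}$ for these $t$. By \eqref{int} and \eqref{Str}, $\|z\|_{S([AT,t_+])}\le C\eb^{1/150}$.

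In view of \eqref{close}, the linear wave with data $\xi_u(AT)-\xi_w(AT)$ obeys the same bound. We now fix $\eb$ so small that this bound is at most $\delta$. Lemma \ref{LemStab} then gives $\|u\|_{S([AT,t_+])}\le M'+1$. Since $AT\le L^mt_0$, this estimate and \eqref{near} bound $\|u\|_{S([t_0,t_+])}$ independently of $u$, $I$ and $f\in\Cal F_K$.
\end{proof}

\begin{theorem}\label{ThES}
Let $\Omega\subset\R^3$ be a smooth bounded domain, let $\gamma\ge0$, let $f$ satisfy \eqref{f}, and let $g\in L^1_{loc}(\R,L^2)$. Then, for all initial data in $E$, equation \eqref{wave} has a unique global Shatah--Struwe solution. It satisfies \eqref{ES} with a monotone function $Q$ depending only on $\Omega$, $\gamma$ and $f$.
\end{theorem}

\begin{proof}
It suffices to bound $\|u\|_{S(I)}$ for a solution on $I=[\tau,\tau']$, $\tau'\le\tau+1$. By \eqref{f}, $F(u)\ge-C(1+|u|)$. So the energy equality gives $\|\xi_u\|_{C(I,E)}\le B$, where $B$ depends only on the argument of $Q$ in \eqref{ES}.

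For $\eb\in(0,1)$, choose $R\ge1$ such that $F+\eb u^6\ge0$ and $uf-2F+4\eb u^6\ge0$ for $|u|\ge R$. Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Put
\[
F_\eb(u):=\theta(|u|/R)\,(F(u)+\eb u^6),\qquad f_\eb:=F_\eb'.
\]
Then $f_\eb\in\Cal F_K$ with $K$ \emph{independent of} $\eb$, and $|f_\eb(u)-f(u)|\le6\eb|u|^5+C_\eb$. The energy of $\xi_u(t)$ computed with $F_\eb$ is at most some $\Lambda=\Lambda(K,B)$. Put $M:=M(\Lambda)$ and $\delta:=\delta(K,M)$, and fix $\eb$ with $6\eb(M+2)^5\le\delta/2$. Write \eqref{wave} as
\[
\Box u+f_\eb(u)=h:=g-\gamma\Dt u+f_\eb(u)-f(u).
\]
Split $I$ into intervals $J$ on which $\int_J(\|g\|_2+\gamma B+C_\eb|\Omega|^{1/2})\,dt\le\delta/2$. Their number is controlled by the argument of $Q$.

If $\|u\|_{S(J')}\le M+2$ on an initial segment $J'$ of $J$, then $\|h\|_{L^1(J',L^2)}\le\delta$. We compare $u$ with the solution of $\Box w+f_\eb(w)=0$ which has the same data at the left end of $J$. Theorem \ref{ThM} and Lemma \ref{LemStab} give $\|u\|_{S(J')}\le M+1$. By continuity, this bound holds on the whole of $J$. Summing over $J$ and using \eqref{Str}, we obtain \eqref{ES}.
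\end{proof}

\section{Criteria for asymptotic compactness via the energy method}\label{s5}

\subsection{Damped wave equation}

\begin{theorem}\label{ThW}
Let $\Omega\subset\R^3$ be a smooth bounded domain, let $\gamma>0$, let $f$ satisfy \eqref{f}, and let $g\in L^2_b(\R,L^2(\Omega))$. Then equation \eqref{wave} has a weak uniform attractor $\Cal A\subset E$, which is generated by complete Shatah--Struwe solutions as in \eqref{rep}. Moreover, the following statements are equivalent:
\begin{enumerate}
\item $\Cal A$ is a strong uniform attractor;
\item at least one trajectory from $\Cal K_g$ has a precompact range in $E$;
\item $g$ is non-resonant, i.e.\ \eqref{NR} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula $\|\xi_u\|_\gamma^2:=\|\xi_u\|_E^2+\gamma(u,\Dt u)+\frac{\gamma^2}2\|u\|_2^2$ defines an equivalent Hilbert norm on $E$. Multiplying the equation with force $h\in\Cal H(g)$ by $2\Dt u+\gamma u$, we get
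\[
\frac d{dt}\big(\|\xi_u\|_\gamma^2+2(F(u),1)\big)+\gamma\|\xi_u\|_E^2+\gamma(f(u),u)=(h,2\Dt u+\gamma u).
\]
For large $C_0$, the function $Y:=\|\xi_u\|_\gamma^2+2(F(u),1)+C_0$ lies between $c(1+\|\xi_u\|_E^2)$ and $C(1+\|\xi_u\|_E^6)$. Hence $Y'+cY^{1/3}\le C(1+\|h\|_2^2)$. With $a:=C(1+\|g\|^2_{L^2_b})$, we have $Y(s)\ge Y(t+1)-a$ on $[t,t+1]$, and so
\[
Y(t+1)\le Y(t)+a-c\,(Y(t+1)-a)_+^{1/3}.
\]
Thus $Y(t+1)\le\max\{Y(t)-1,C_*\}$, which gives uniform dissipativity. By \eqref{ES}, solutions with bounded data are bounded in $L^4_b(L^{12})$. Their weak limits are therefore again Shatah--Struwe solutions, and uniqueness gives weak continuity. So $\Cal A$ exists, and (1) implies (2), see Subsection \ref{ssA}.

\emph{(2) implies (3).} Let $u$ be such a trajectory. Then $s_N:=\sup_t\|Q_N\xi_u(t)\|_E\to0$. By \eqref{ES} and \eqref{int}, $\Box u\in L^1_b(\R,L^2)$. So \eqref{Str} bounds $P_Nu$ in $L^4_b(\R,L^{12})$ uniformly in $N$. From
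\[
\|f(u)-f(P_Nu)\|_2\le C\big(1+\|u\|_{12}^4+\|P_Nu\|_{12}^4\big)\|Q_Nu\|_6
\]
we get $\|f(u)-f(P_Nu)\|_{L^1_b}\le Cs_N$. For fixed $N$, the function $f(P_Nu)$ takes values in a compact subset of $L^2$. It follows that $\|Q_Nf(u)\|_{L^1_b}\to0$. Since $g=\Box u+\gamma\Dt u+f(u)$, formula \eqref{rN} gives
\[
r_N(g)\le(2+\gamma)s_N+\|Q_Nf(u)\|_{L^1_b}\to0.
\]

\emph{(3) implies (1).} By Proposition \ref{PrLin}, the closure $\Cal C$ of $\xi_{v_g}(\R)$ is compact. The map $h\mapsto\xi_{v_h}(t)$ is weakly continuous on the hull, so $\xi_{v_h}(t)\in\Cal C$ for all $h\in\Cal H(g)$ and all $t$.

Let $u_n$ be solutions with forces $h_n\in\Cal H(g)$ and bounded data at times $\tau_n\to-\infty$. Put $v_n:=v_{h_n}$. Passing to a subsequence, we may assume that $h_n\rightharpoonup h$ and that, for every $t$,
\[
\xi_{u_n}(t)\rightharpoonup\xi_u(t),\qquad\xi_{v_n}(t)\to\xi_v(t)\ \text{ strongly in }E,
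\]
where $u$ is a bounded complete solution with force $h$ and $v=v_h$. The function $w_n:=u_n-v_n$ solves $\Box w_n+\gamma\Dt w_n=-f(u_n)$, an equation which no longer contains the force. Multiply it by $2\Dt w_n+\gamma w_n$, and put $\Cal J_n:=\|\xi_{w_n}\|_\gamma^2+2(F(u_n),1)$. With $G(u)=uf(u)-2F(u)$, we obtain
\begin{equation}\label{EM}
\Cal J_n(0)+\gamma\int_{-T}^0e^{\gamma s}(G(u_n),1)\,ds=e^{-\gamma T}\Cal J_n(-T)+\int_{-T}^0e^{\gamma s}\Cal R_n\,ds,
\end{equation}
where
\[
\Cal R_n:=\gamma^2(w_n,\Dt w_n)+\tfrac{\gamma^3}2\|w_n\|_2^2+(f(u_n),\phi_n),\qquad\phi_n:=2\Dt v_n+\gamma v_n.
\]
The same identity holds for the limit functions $u$, $v$, $w=u-v$.

We claim that the last integral in \eqref{EM} converges to its counterpart for the limit functions. For the first two terms of $\Cal R_n$, this follows from the compact embedding $H^1_0\subset L^2$ and dominated convergence. For each $s$, we have $f(u_n(s))\to f(u(s))$ in $L^1(\Omega)$, and $P_N\phi_n(s)$ converges in $L^\infty(\Omega)$. Both sequences are bounded uniformly in $s$, so dominated convergence also applies to $(f(u_n),P_N\phi_n)$. The contribution of $(f(u_n),Q_N\phi_n)$ is at most
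\[
C\|f(u_n)\|_{L^1(-T,0;L^2)}\sup_{\xi\in\Cal C}\|Q_N\xi\|_E.
\]
By \eqref{ES}, this tends to zero as $N\to\infty$ uniformly in $n$, and the claim follows.

By \eqref{f}, both $F$ and $G$ are bounded below by $-\eb u^6-C_\eb$ for every $\eb>0$, and $u_n$ is bounded in $L^\infty(L^6)$. Fatou's lemma therefore shows that the terms of \eqref{EM} containing $F(u_n(0))$ and $G(u_n)$ are lower semicontinuous. Comparing \eqref{EM} with the limit identity, we get
\[
\limsup_{n\to\infty}\|\xi_{w_n}(0)\|_\gamma^2\le\|\xi_w(0)\|_\gamma^2+Ce^{-\gamma T}.
\]
Letting $T\to\infty$, we see that $\xi_{w_n}(0)\to\xi_w(0)$ strongly. Hence $\xi_{u_n}(0)\to\xi_u(0)$ strongly, and $\Cal A$ is a strong attractor.
\end{proof}

\subsection{Navier--Stokes and reaction-diffusion equations}
We write the two parabolic problems of \cite{Z} in the common form
\begin{equation}\label{par}
\Dt u+Lu+\Cal N(u)=g(t),\qquad g\in L^2_b(\R,V^*),
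\end{equation}
where $V\subset H\subset V^*$ and $H$ is the phase space.

(NS) Here $\Omega\subset\R^2$ is smooth and bounded, and $H$, $V$ are the usual solenoidal subspaces of $L^2$, $H^1_0$. Further, $L=\nu A$, where $A$ is the positive Stokes operator, and $\Cal N(u)=(u\cdot\nabla)u$ is regarded as an element of $V^*$.

(RD) Here $H=L^2(\R^d,\R^k)$, $V=H^1(\R^d,\R^k)$, and $L=\alpha-a\Delta$ with $\alpha>0$ and $a+a^*>0$. The nonlinearity is $\Cal N(u)=f(u)$, where $f\in C^1$ and
\[
f(u)\cdot u\ge\beta|u|^p,\qquad f'(u)\ge-K,\qquad|f(u)|\le C(1+|u|^{p-1}),\qquad\beta>0.
\]
These conditions force $f(0)=0$ and $p\ge2$, so that $|f(u)|\le C(|u|+|u|^{p-1})$.

Both problems are well-posed, uniformly dissipative and weakly continuous. Their solutions satisfy the energy equality and are bounded in $L^2_b(V)$, and a weakly convergent sequence of solutions has a subsequence converging almost everywhere, see \cite[Section 5]{Z}. We now denote by $v_g$ the solution of $\Dt v+Lv=g$ which is bounded in $H$ on $\R$.

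\begin{theorem}\label{ThP}
Consider (NS), or (RD) with $p\le2+4/d$. The weak uniform attractor of \eqref{par} is strong if and only if $v_g(\R)$ is precompact in $H$.
\end{theorem}

\begin{proof}
Let $J=[-T,0]$. Put $X:=L^4(J\times\Omega)$ for (NS) and $X:=(L^2\cap L^p)(J\times\R^d)$ for (RD). The Gagliardo--Nirenberg inequality
\[
\|\phi\|_{2+4/d}^{2+4/d}\le C\|\nabla\phi\|_2^2\|\phi\|_2^{4/d}
\]
(with $d=2$ for (NS)) shows that $C(J,H)\cap L^2(J,V)\subset X$. It also shows that a sequence which converges in $C(J,H)$ and is bounded in $L^2(J,V)$ converges in $X$. Fix $\kappa>0$ such that the form $\ell(\phi):=(L\phi,\phi)-\kappa\|\phi\|_H^2$ is non-negative.

Assume that the attractor is strong, and take $u\in\Cal K_g$. Its range is precompact in $H$, and by the equation it is uniformly continuous in a weaker norm. By the Arzel\`a--Ascoli theorem, the shifts of $u$ are precompact in $C(J,H)$, and hence in $X$. The map $\Cal N$ is continuous from $X$ to $L^2(J,V^*)$ for (NS), and from $X$ to $X^*$ for (RD). By duality, the map $\phi\mapsto\int_Je^{sL}\phi(s)\,ds$ is bounded from either of these spaces to $H$. So in the formula
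\[
v_g(t)=u(t)+\int_Je^{sL}\Cal N(u(t+s))\,ds+e^{-TL}(v_g-u)(t-T)
\]
the first two terms have precompact ranges. The last term is $O(e^{-\kappa T})$ uniformly in $t$. Since $T$ is arbitrary, $v_g(\R)$ is precompact.

Conversely, let $v_g(\R)$ be precompact, and define $u_n,v_n,w_n$ and their limits $u,v,w$ as in the proof of Theorem \ref{ThW}. The functions $v_n$ take values in a fixed compact subset of $H$ and are equicontinuous in $V^*$. Hence $v_n\to v$ in $C(J,H)$ and in $X$. The energy equality for $w_n$ reads
\begin{multline*}
\|w_n(0)\|_H^2+2\int_Je^{2\kappa s}\big(\ell(w_n)+(\Cal N(u_n),u_n)\big)\,ds\\
=e^{-2\kappa T}\|w_n(-T)\|_H^2+2\int_Je^{2\kappa s}(\Cal N(u_n),v_n)\,ds.
\end{multline*}
The sequence $\Cal N(u_n)$ is bounded in $X^*$ and converges weakly to $\Cal N(u)$, so the last integral converges. The integral on the left is lower semicontinuous: $\ell$ is convex, and $(\Cal N(u_n),u_n)$ vanishes for (NS) and is covered by Fatou's lemma for (RD). Comparing with the identity for $w$ and letting $T\to\infty$, we get $\limsup\|w_n(0)\|_H\le\|w(0)\|_H$. Thus $u_n(0)\to u(0)$ strongly.
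\end{proof}

\section{Counterexamples}\label{s6}

Our first example shows that weak regularity is not necessary for the wave equation.

\begin{example}
Let $\theta>0$. Put $g(t)=\cos(\theta\omega_kt)e_k$ for $t\in[k,k+1)$, $k\ge1$, and $g(t)=0$ for $t<1$. If $\theta\ne1$, then $r_N(g)=O(\omega_{N+1}^{-1})$. If $\theta=1$, then $r_N(g)\ge1/2$ for all $N$. By Theorem \ref{ThW}, the strong uniform attractor exists if and only if $\theta\ne1$.

None of these forces is weakly regular. Indeed, the seminorm
\[
\pi(h):=\limsup_{k\to\infty}\Big|\int_k^{k+1}\cos(\theta\omega_kt)(h(t),e_k)\,dt\Big|\le\|h\|_{L^1_b}
\]
vanishes on forces with finite-dimensional range and on $H^1_b(\R,L^2)$, whereas $\pi(g)=1/2$.
\end{example}

For the Navier--Stokes equations, no condition on $g$ alone can be both necessary and sufficient, because the answer may depend on the viscosity.

\begin{example}
Choose orthonormal eigenfunctions $\phi_j$ of the Stokes operator whose eigenvalues satisfy $\mu_1\ge2$ and $\mu_{j+1}\ge2\mu_j$. Split the indices into disjoint sets $B_n$ with $|B_n|=n$. Fix $\nu_0>0$ and a function $0\le\psi\in C_0^\infty(-2,-1)$, $\psi\not\equiv0$. Put
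\[
v(t):=\sum_{n\ge1}n^{-1/2}\sum_{j\in B_n}\psi(\mu_j(t-n))\phi_j,\qquad g:=\Dt v+\nu_0Av.
\]
The summands have disjoint time supports, and $\|g\|_{L^2(n-1,n;V^*)}=\|\psi'+\nu_0\psi\|_{L^2}$ for all $n\ge1$. So $g$ is translation bounded.

For $\nu=\nu_0$ we have $v_g=v$. This function is continuous and tends to zero in $H$ as $|t|\to\infty$, so its range is precompact. For $\nu\ne\nu_0$, the difference $v_g-v$ solves the Stokes equation with force $(\nu_0-\nu)Av$. Therefore
\[
(v_g(n),\phi_j)=n^{-1/2}(\nu_0-\nu)\int e^{\nu s}\psi(s)\,ds,\qquad j\in B_n.
\]
The projection of $v_g(n)$ onto the span of $\{\phi_j\}_{j\in B_n}$ thus has a non-zero norm independent of $n$, and $v_g(\R)$ is not precompact. By Theorem \ref{ThP}, the Navier--Stokes equations with this force have a strong uniform attractor \emph{for exactly one value of the viscosity}. In particular, $g$ is not weakly normal, since weak normality gives a strong attractor for every $\nu$, see \cite[Section 5.1]{Z}.
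\end{example}

Finally, the restriction on $p$ in Theorem \ref{ThP} cannot be relaxed.

\begin{example}\label{ExRD}
Consider the scalar problem (RD) with $a=1$, $f(u)=|u|^{p-2}u$ and $p>2+4/d$. Take $\phi=\partial_{x_1}\phi_0\not\equiv0$ with $\phi_0\in C_0^\infty((0,1)\times\R^d)$, and put
\[
v(t,x):=\sum_{j\ge1}2^{jd/2}\phi(4^j(t-j),2^jx),\qquad g:=\Dt v+Lv.
\]
By scaling, $g\in L^2_b(\R,H^{-1})$, and $v_g=v$ does not have a precompact range. On the other hand, with $p'=p/(p-1)$,
\[
\|g\|_{L^{p'}((j,j+1)\times\R^d)}\le C2^{j((d+2)/p-d/2)}\to0.
\]
So the hull consists of the shifts of $g$ and of zero. The solution $u$ of the nonlinear problem which vanishes for $t\le1$ satisfies $\frac d{dt}\|u\|_2^2+2\alpha\|u\|_2^2\le C\|g\|_{p'}^{p'}$. Hence $u(t)\to0$ as $t\to\infty$, and the closure of $u(\R)$ is compact. Since $f$ is monotone, any two solutions with the same force approach each other at the rate $e^{-\alpha t}$. The closure of $u(\R)$ is therefore uniformly attracting, and the nonlinear equation has a strong uniform attractor although the linear one does not.
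\end{example}

\end{document}
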